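\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\p{\partial}
\def\tM{\widetilde{M}}
\def\cM{\mathcal{M}}
\def\rev{\mathsf{r}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[First integrals and the geodesic ray transform]{First integrals and the geodesic ray transform: an elliptic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Paternain and Zhou: on a simple manifold, the geodesic ray transform of symmetric $m$-tensors is solenoidal injective if and only if every solenoidal tensor is the $m$-th moment of a smooth first integral or, for $L^2$ tensors, of an invariant $H^{-1}$ distribution. We replace the normal operator by an elliptic operator on pairs of tensors of ranks $m$ and $m-1$, obtained by integrating along half geodesics. No solenoidal extension is needed.
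\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ray transform of tensor fields on a \emph{simple} manifold $(M,g)$ of dimension $n\geq 2$. This means that $M$ is compact and simply connected, $\p M$ is strictly convex, and there are no conjugate points. Paternain and Zhou \cite{PZ} proved that the transform is injective modulo its obvious kernel exactly when the geodesic flow has enough first integrals. Our aim is a short, self-contained proof of their theorem.

We first fix notation. Let $SM$ be the unit sphere bundle, $\phi_t$ the geodesic flow and $X$ its generator. Let $\gamma_{x,\xi}$ be the geodesic with initial data $(x,\xi)$ and $\tau(x,\xi)$ its exit time. With $\nu$ the outer unit normal, put
\[
\p_+SM=\{(x,\xi)\in\p SM:\langle\xi,\nu\rangle\leq 0\},\qquad \mu(x,\xi)=|\langle\xi,\nu\rangle|.
\]
The natural measures on $SM$, $\p SM$ and $S_xM$ are written $d\Sigma^{2n-1}$, $d\Sigma^{2n-2}$ and $d\Omega_x$. Functions on $\p_+SM$ are paired using $\mu\,d\Sigma^{2n-2}$.

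We abbreviate the bundle of symmetric covariant $m$-tensors to $S^m$, with $S^{-1}=0$. A tensor $u$ defines the function $\ell_mu(x,\xi)=u_x(\xi,\dots,\xi)$ on $SM$. The adjoint of $\ell_m$ is the $m$-th moment
\[
L_mf(x)_{i_1\cdots i_m}=\int_{S_xM}f(x,\xi)\,\xi_{i_1}\cdots\xi_{i_m}\,d\Omega_x(\xi).
\]

\begin{Definition}
For a function $F$ on $SM$ set
\[
IF(z)=\int_0^{\tau(z)}F(\phi_tz)\,dt,\qquad z\in\p_+SM.
\]
The \emph{geodesic ray transform} of $m$-tensors is $I_m=I\ell_m$.
\end{Definition}

Let $d$ be the symmetrized covariant derivative and $\delta=-d^*$ the divergence. A tensor is \emph{solenoidal} if $\delta u=0$ in $M^{int}$; we mark spaces of such tensors by the subscript $sol$. The transform $I_m$ is \emph{s-injective} if it is injective on $C^\infty_{sol}(M;S^m)$. Every smooth tensor is uniquely the sum of a smooth solenoidal tensor and a tensor $dp$ with $p$ smooth and $p|_{\p M}=0$ \cite[Theorem 3.3.2]{Sh}. Hence s-injectivity says equally that each smooth tensor in the kernel of $I_m$ is of the form $dp$ with such a $p$.

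For a function $\varphi$ on $\p_+SM$, let $\varphi^\sharp$ be its extension to $SM$ that is constant along orbits. Then $I^*\varphi=\varphi^\sharp$ and $I_m^*\varphi=L_m\varphi^\sharp$. The space $C^\infty_\alpha(\p_+SM)$ consists of the smooth $\varphi$ for which $\varphi^\sharp$ is smooth. Throughout, $H^{-k}$ is the dual of $H^k_0$. The map $I:H^1_0(SM)\to H^1_0(\p_+SM)$ is bounded (see the proof of \cite[Theorem 4.2.1]{Sh}), and $I^*$, $L_m$, $I_m^*=L_mI^*$ and $X$ act on $H^{-1}$ by duality.

\begin{Theorem}[{\cite[Theorem 1.2]{PZ}}]\label{main}
On a simple manifold $M$, for each $m\geq0$, the following statements are equivalent.
\begin{enumerate}
\item $I_m$ is s-injective.
\item Each $u\in L^2_{sol}(M;S^m)$ equals $I_m^*\varphi$ for some $\varphi\in H^{-1}(\p_+SM)$.
\item Each $u\in L^2_{sol}(M;S^m)$ equals $L_mf$ for some $f\in H^{-1}(SM)$ with $Xf=0$.
\item Each $u\in C^\infty_{sol}(M;S^m)$ equals $I_m^*\varphi$ for some $\varphi\in C^\infty_\alpha(\p_+SM)$.
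\item Each $u\in C^\infty_{sol}(M;S^m)$ equals $L_mf$ for some $f\in C^\infty(SM)$ with $Xf=0$.
\end{enumerate}
\end{Theorem}

Statement (1) holds on every simple surface \cite{PSU1}. The recent preprint \cite{TT} announces it in all dimensions. We have not seen the proofs in \cite{TT}, and nothing below depends on them.

For $m=0,1$, the implication (1)$\Rightarrow$(4) is due to Pestov and Uhlmann \cite{PU} and to Dairbekov and Uhlmann \cite{DU}. The proof in \cite{PZ} follows \cite{DU} in using the normal operator $I_m^*I_m$ of a larger manifold. For $m\geq1$ this operator is elliptic only on solenoidal tensors. One therefore has to extend $u$ solenoidally across $\p M$, build a parametrix modulo potential tensors, and prove that the range has finite codimension. The cokernel is then identified using the regularity theorem of \cite{SSU}, and $L^2$ and $C^\infty$ need separate arguments. The extensions in \cite[Section 3]{PZ} rely on the generic absence of Killing tensors \cite{KM}. The shorter variant in \cite[Remark 4.4]{PZ}, credited in part to Guillarmou, needs only a solenoidal extension to a collar but keeps the other steps. Analogues of the theorem were proved by Guillarmou \cite{G} for Anosov flows and by Lefeuvre \cite{Le} for hyperbolic trapped sets.

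Our proof replaces all these steps by the inversion of one elliptic operator. Let $R$ denote integration along the \emph{forward half} of each orbit, and consider
\[
A=\begin{pmatrix}L_mR\ell_m&L_mR\ell_{m-1}\\ L_{m-1}R\ell_m&L_{m-1}R\ell_{m-1}\end{pmatrix}
\qquad\text{on } S^m\oplus S^{m-1}.
\]
The diagonal entries are halves of the normal operators. The off-diagonal entries detect the potential tensors which these annihilate, and as a result $A$ is elliptic. We can thus solve $Ah=[u,0]$ on $M$ starting from an \emph{arbitrary} extension of $u$. (Square brackets denote pairs of tensors.) If $\delta u=0$, the component of $h$ of rank $m-1$ is forced to vanish on $M$, and the part of $R\ell h$ with the parity of $m$ is the required first integral. Here $\ell h$ is the sum of the two functions on $SM$ defined by $h$.

We have not found the ellipticity of $A$, or this use of it, in the literature. Several other ingredients are borrowed. The computation of the kernel in polar coordinates is the usual one for the normal operator \cite{SU,PU}. Completing an operator to an elliptic one on a closed manifold is the device used for $m=0$ in \cite{PU} and \cite[Chapter 8]{PSU}; splitting solutions of the transport equation by parity also goes back at least to \cite{PU}. The formal implications (2)$\Rightarrow$(3) and (4)$\Leftrightarrow$(5), the use of Hahn--Banach, and the final pairing in the proof of injectivity are as in \cite{PZ}.

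Section 2 lists the standard facts we use. Section 3 proves that $A$ is elliptic, and Section 4 solves the equation $Ah=[u,0]$. Section 5 contains an elementary estimate needed only for item (2). Theorem \ref{main} is proved in Section 6.

\section{Preliminaries}

We use the following facts about simple manifolds \cite[Chapter 3]{PSU}. A simple manifold is non-trapping, and each $\exp_x$ is a diffeomorphism from its maximal domain onto the manifold. Moreover, $M$ embeds isometrically in a closed $n$-manifold $\cM$, in which it has an open neighbourhood $\tM$ whose closure is simple. Two points of $M$ are joined by a geodesic in $M$, and by only one geodesic in $\tM$. Therefore
\begin{equation}\label{convex}
\text{each geodesic of $\tM$ meets $M$ in a connected set, possibly empty.}
\end{equation}
We use Santal\'o's formula in the form that $(z,t)\mapsto\phi_tz$, for $z\in\p_+SM$, pulls $d\Sigma^{2n-1}$ back to $\mu\,d\Sigma^{2n-2}dt$. The same holds for the closure of $\tM$, whose exit time and ray transform we denote by $\tilde\tau$ and $\tilde I$. Tensors in $L^2(M)$ or $H^1_0(M)$ are extended by zero when needed. A tensor in $H^1(\cM)$ that vanishes outside $M$ belongs to $H^1_0(M)$.

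We also need two textbook facts on pseudodifferential operators.

(a) Suppose that a Schwartz kernel is smooth off the diagonal, and that near the diagonal, in the coordinates $(x,v)\mapsto(x,\exp_xv)$, it equals
\[
|v|^{1-n}k(x,|v|,v/|v|)\,dv
\]
with $k(x,t,\xi)$ smooth up to $t=0$. Then it defines a classical pseudodifferential operator of order $-1$, with principal symbol
\[
\int_{T_x\tM}e^{i\eta(v)}|v|^{1-n}k(x,0,v/|v|)\,dv,\qquad\eta\neq0 .
\]
Indeed, Taylor's formula in $t$ expands the kernel into terms homogeneous in $v$ of degrees $1-n,2-n,\dots$, so it is a classical conormal distribution \cite[Section 18.2]{H}.

(b) An operator of order $-1$ maps $H^{s-1}_c$ to $H^s_{loc}$. If it is elliptic, the compactly supported distributions in its kernel are smooth. If it is elliptic on a closed manifold, and both it and its adjoint are injective on $C^\infty$, then it is an isomorphism $H^{s-1}\to H^s$ for every $s$, and hence on $C^\infty$ \cite[Sections 18.1 and 19.2]{H}.

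Next we record some identities. Put $\rev F(x,\xi)=F(x,-\xi)$, so that $X\rev=-\rev X$, $\rev\ell_j=(-1)^j\ell_j$ and $L_j\rev=(-1)^jL_j$. By parity,
\begin{equation}\label{parity}
L_m\ell_{m-1}=0,\qquad L_{m-1}\ell_m=0.
\end{equation}
Since $\ell_{m-1}$ is injective on each fibre, $G:=L_{m-1}\ell_{m-1}$ is a smooth bundle automorphism of $S^{m-1}$. Differentiating along geodesics and then taking adjoints gives
\begin{equation}\label{X}
X\ell_{m-1}=\ell_md,\qquad L_{m-1}X=\delta L_m.
\end{equation}

Finally, for functions on $S\tM$ define
\[
RF(z)=\int_0^{\tilde\tau(z)}F(\phi_tz)\,dt.
\]
It maps $C^\infty_c(S\tM)$ to $C^\infty(S\tM)$, and on $C^\infty_c(S\tM)$ we have
\begin{equation}\label{R}
XRF=RXF=-F.
\end{equation}
On each orbit $R$ is a Volterra operator on an interval of bounded length. By Santal\'o's formula it is therefore bounded on $L^2(S\tM)$, and its adjoint $R^*=\rev R\rev$ is integration over the backward half orbit. In particular $(R+R^*)F$ is the integral of $F$ over the whole orbit, and
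\begin{equation}\label{energy}
2\re(RF,F)=\|\tilde IF\|^2.
\end{equation}
By density, $RXF=-F$ also holds for $F\in H^1_c(S\tM)$.

\section{Ellipticity of the operator $A$}

Let $E=S^m\oplus S^{m-1}$, and define
\[
\ell[a,b]=\ell_ma+\ell_{m-1}b,\qquad Lf=[L_mf,L_{m-1}f],\qquad A=LR\ell .
\]
The map $\ell$ identifies $E_x$ with the space of restrictions to $S_x\tM$ of polynomials of degree at most $m$. Indeed, $|\xi|^2=1$ on the sphere, and the two summands have opposite parities.

\begin{Proposition}\label{elliptic}
The operator $A$ is an elliptic pseudodifferential operator of order $-1$ on $\tM$. Its principal symbol satisfies $\re\langle\sigma(x,\eta)h,h\rangle\geq0$ for all $h\in E_x$.
\end{Proposition}

\begin{proof}
Let $e(x,\xi)$ be the linear form $h\mapsto\ell h(\xi)$ on $E_x$, and put $k(x,t,\xi)=e(x,\xi)^*e(\phi_t(x,\xi))$. Substituting $v=t\xi$, we have
\begin{align*}
Ah(x)&=\int_{S_x\tM}\int_0^{\tilde\tau(x,\xi)}k(x,t,\xi)\,h(\exp_xt\xi)\,dt\,d\Omega_x(\xi)\\
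&=\int_{\exp_x^{-1}(\tM)}|v|^{1-n}k(x,|v|,v/|v|)\,h(\exp_xv)\,dv.
\end{align*}
By simplicity, $(x,v)\mapsto(x,\exp_xv)$ is a diffeomorphism onto $\tM\times\tM$, so fact (a) applies. Since $\int_0^\infty e^{its}\,dt=i(s+i0)^{-1}$, the principal symbol is given by
\begin{equation}\label{symbol}
\langle\sigma(x,\eta)h,h'\rangle=\int_{S_x\tM}\frac{i}{\eta(\xi)+i0}\,\ell h(\xi)\,\overline{\ell h'(\xi)}\,d\Omega_x(\xi).
\end{equation}
This makes sense because $0$ is a regular value of $\xi\mapsto\eta(\xi)$ on the sphere. The real part of $i(s+i0)^{-1}$ is $\pi$ times the Dirac mass, whence
\[
\re\langle\sigma(x,\eta)h,h\rangle=\frac{\pi}{|\eta|}\int_{S_x\tM\cap\ker\eta}|\ell h|^2\geq0.
\]

Suppose that $\sigma(x,\eta)h=0$. Then $\ell h$ vanishes on the equator $\eta(\xi)=0$, and so do its even and odd parts. These are given by homogeneous polynomials, which must then vanish on $\ker\eta$ and be divisible by $\eta(\xi)$. Thus $\ell h=\eta(\xi)\,\ell h'$ for some $h'\in E_x$. Inserting this $h'$ in \eqref{symbol} gives
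\[
0=i\int_{S_x\tM}|\ell h'|^2\,d\Omega_x.
\]
Hence $h'=0$ and $h=0$.
\end{proof}

In particular $A$ acts continuously on compactly supported distributions. On $L^2_c$ it is still given by $LR\ell$, because $R$ is bounded on $L^2$. Write $J[a,b]=[a,-b]$.

\begin{Lemma}\label{identities}
For compactly supported distributional tensors on $\tM$:
\begin{enumerate}
\item[(i)] $A^*=JAJ$;
\item[(ii)] $A[dp,0]=[0,-Gp]$;
\item[(iii)] if $A[a,b]=[u,q]$, then $\delta u=-Gb$.
\end{enumerate}
Moreover, for $a\in L^2_c(\tM;S^m)$,
\begin{equation}\label{column}
A[a,0]=\big[\tfrac12L_m(R+R^*)\ell_ma,\ L_{m-1}R\ell_ma\big].
\end{equation}
\end{Lemma}

\begin{proof}
By continuity it suffices to consider smooth tensors. From $R^*=\rev R\rev$ and $\rev\ell=(-1)^m\ell J$ we obtain (i). In the same way $L_mR^*\ell_m=L_mR\ell_m$, which gives \eqref{column}. By \eqref{parity}, \eqref{X} and \eqref{R},
\[
A[dp,0]=LRX\ell_{m-1}p=-L\ell_{m-1}p=[0,-Gp],
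\]
and in the situation of (iii),
\[
\delta u=L_{m-1}XR\ell[a,b]=-L_{m-1}\ell[a,b]=-Gb.\qedhere
\]
\end{proof}

\section{Surjectivity of the operator $A$}

Choose real functions $\chi\in C^\infty_c(\tM)$ and $\rho\in C^\infty(\cM)$ such that $\chi=1$ near $M$ and the zero set of $\rho$ is exactly $M$. On sections of $E$ over $\cM$, let $\Lambda=(1+\nabla^*\nabla)^{-1/2}$. This is a positive, injective operator of order $-1$ with principal symbol $|\eta|^{-1}$, and it commutes with $J$. Define
\[
P=\chi A\chi+\rho\Lambda\rho .
\]
Observe that $Ph=A(\chi h)$ in $M^{int}$.

\begin{Proposition}\label{invertible}
If $I_m$ is s-injective, then $P$ is an isomorphism $H^{s-1}(\cM;E)\to H^s(\cM;E)$ for every $s$, and is bijective on $C^\infty(\cM;E)$.
\end{Proposition}

\begin{proof}
The principal symbol of $P$ is $\chi^2\sigma+\rho^2|\eta|^{-1}$. Over $M$ it equals $\sigma$, and elsewhere its real part is positive definite. So $P$ is elliptic. Since $P^*=JPJ$, by fact (b) we need only show that $P$ is injective on smooth sections.

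Let $h=[a,b]$ be smooth with $Ph=0$. By \eqref{energy},
\[
0=\re(Ph,h)=\tfrac12\|\tilde I\ell(\chi h)\|^2+(\Lambda\rho h,\rho h).
\]
Both terms vanish. Thus $h$ is supported in $M$, and $\tilde I\ell h=0$. Also $Ah=Ph=0$ on $M$, so Lemma \ref{identities}(iii) gives $b=0$. By \eqref{convex} we now have $I_ma=0$. Therefore $a=dp$ with $p\in H^1_0(M;S^{m-1})$, and this equation persists on $\tM$ after extension by zero. By Lemma \ref{identities}(ii), on $M$ we have
\[
0=Ah=[0,-Gp].
\]
Hence $p=0$ and $h=0$.
\end{proof}

Note that s-injectivity of $I_{m-1}$ was not needed.

\section{An estimate for the adjoint}

Item (2) of Theorem \ref{main} involves the Sobolev norm of $\p_+SM$. The next lemma brings this norm into the argument.

\begin{Lemma}\label{estimate}
There is a constant $C$ such that, for all $w\in C^\infty_c(M^{int};S^m)$, the pair $[k_1,k_2]=A[w,0]$ satisfies
\[
\|k_1\|_{H^1(\tM)}+\|k_2\|_{H^1(\tM\setminus M)}\leq C\|I_mw\|_{H^1(\p_+SM)}.
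\]
\end{Lemma}

\begin{proof}
Put $\psi=I_mw$ and $\Psi=(R+R^*)\ell_mw$. By \eqref{column}, $k_1=\frac12L_m\Psi$ and $k_2=L_{m-1}R\ell_mw$. If $x\notin M$, then by \eqref{convex} one of the two half geodesics determined by $(x,\xi)$ misses $M$, and this is an open condition. So near $(x,\xi)$ the function $R\ell_mw$ equals either $0$ or $\Psi$. Differentiating under the integral sign, we see that $|k_1|+|\nabla k_1|$ on $\tM$, and $|k_2|+|\nabla k_2|$ on $\tM\setminus M$, are bounded by a constant times
\[
Z(x):=\int_{S_x\tM}(|\Psi|+|\nabla\Psi|)\,d\Omega_x.
\]
It remains to prove that $\|Z\|_{L^2(\tM)}\leq C\|\psi\|_{H^1}$.

Let $\Phi(z,t)=\phi_tz$, where $z$ lies in the interior of $\p_+SM$ and $t$ runs over the whole interval on which the orbit stays in $S\tM$. The map $\Phi$ is injective by \eqref{convex}, its image contains the support of $\Psi$, and $\Psi(\Phi(z,t))=\psi(z)$. Its differential is bounded and has Jacobian $\mu(z)$, so $|d\Phi^{-1}|\leq C/\mu$ by Cramer's rule. Thus
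\begin{equation}\label{cramer}
(|\Psi|+|\nabla\Psi|)\circ\Phi\leq C\mu^{-1}(|\psi|+|\nabla\psi|).
\end{equation}
Let $\beta\in L^2(\tM)$ be non-negative, and let $B(y,\xi)=\int\beta(\gamma_{y,\xi}(t))\,dt$, the integral being over the whole geodesic in $\tM$. In Santal\'o's formula the factor $\mu$ cancels the $\mu^{-1}$ in \eqref{cramer}, and we get
\begin{equation}\label{dual}
\int_{\tM}\beta Z\,dV^n\leq C\int_{\p_+SM}(|\psi|+|\nabla\psi|)\,B\,d\Sigma^{2n-2}.
\end{equation}
Since $|t|^{-1/2}$ is locally integrable, the Cauchy--Schwarz inequality gives
\[
B(y,\xi)^2\leq C\int\beta(\gamma_{y,\xi}(t))^2\,|t|^{1/2}\,dt.
\]
Now use polar coordinates $x=\exp_yt\xi$ centred at $y\in\p M$. By simplicity, $|t|=\operatorname{dist}(x,y)$ in $\tM$, and $dV^n(x)$ is comparable to $|t|^{n-1}dt\,d\Omega_y$, uniformly in $y$. Hence
\[
\int_{\p_+SM}B^2\,d\Sigma^{2n-2}\leq C\int_{\tM}\beta(x)^2\int_{\p M}\frac{dV^{n-1}(y)}{\operatorname{dist}(x,y)^{n-3/2}}\,dV^n(x).
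\]
The inner integral is bounded uniformly in $x$, because $n-\frac32<\dim\p M$. So \eqref{dual} is at most $C\|\psi\|_{H^1}\|\beta\|_{L^2}$, and the lemma follows by duality.
\end{proof}

\begin{Remark}
In \cite[Section 6]{PZ}, the distribution $\varphi$ is found on $\p_+S\tM$ and moved to $\p_+SM$ by comparing the two $H^1$ norms. The change of parametrization degenerates at directions tangent to $\p M$: in the unit disc, the distance from a line to the origin is the sine of its angle with the normal. This degeneration is the factor $\mu^{-1}$ in \eqref{cramer}. Lemma \ref{estimate} absorbs it by integrating over the fibres, and we use no such comparison of norms.
\end{Remark}

\section{Proof of Theorem \ref{main}}

\begin{proof}
(1)$\Rightarrow$(5): Let $u\in C^\infty_{sol}(M;S^m)$, and let $\tilde u$ be any smooth extension of $u$ to $\cM$. Using Proposition \ref{invertible}, put
\[
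[a,b]=\chi P^{-1}[\tilde u,0],\qquad F=R\ell[a,b]\in C^\infty(S\tM).
\]
On $M$ we have $A[a,b]=[u,0]$. Thus $L_mF=u$ on $M$, and $b=0$ on $M$ by Lemma \ref{identities}(iii). Consequently $XF=-\ell_ma$ on $SM$. The smooth function $f=\frac12(F+(-1)^m\rev F)$ on $SM$ then satisfies $L_mf=u$ and
\[
Xf=-\tfrac12\big(\ell_ma-(-1)^m\rev\ell_ma\big)=0.
\]

(4)$\Leftrightarrow$(5): The map $\varphi\mapsto\varphi^\sharp$ is a bijection from $C^\infty_\alpha(\p_+SM)$ onto the smooth solutions of $Xf=0$, with inverse $f\mapsto f|_{\p_+SM}$. Moreover $I_m^*\varphi=L_m\varphi^\sharp$.

\smallskip
(1)$\Rightarrow$(2): Let $u\in L^2_{sol}(M;S^m)$, extended by zero, and put $[h_1,h_2]=P^{-1}[u,0]\in H^{-1}(\cM;E)$. As before, $A[\chi h_1,\chi h_2]=[u,0]$ in $M^{int}$, and $h_2=0$ in $M^{int}$ by Lemma \ref{identities}(iii). It follows that
\begin{equation}\label{exterior}
|(h_2,k)|\leq C\|h_2\|_{H^{-1}}\|k\|_{H^1(\cM\setminus M)},\qquad k\in H^1(\cM;S^{m-1}).
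\end{equation}
Indeed, $k|_{\cM\setminus M}$ has an extension to $\cM$ of comparable $H^1$ norm. This extension differs from $k$ by an element of $H^1_0(M)$, which $h_2$ annihilates.

For $w\in C^\infty_c(M^{int};S^m)$, write $A[w,0]=[k_1,k_2]$. By Lemma \ref{identities}(i),
\[
(u,w)=\big([\chi h_1,\chi h_2],A^*[w,0]\big)=(h_1,\chi k_1)-(h_2,\chi k_2).
\]
Then \eqref{exterior} and Lemma \ref{estimate} give
\[
|(u,w)|\leq C\|u\|_{L^2(M)}\|I_mw\|_{H^1(\p_+SM)}.
\]
So $I_mw\mapsto(u,w)$ is a well defined, bounded functional on a subspace of $H^1_0(\p_+SM)$. By the Hahn--Banach theorem there is $\varphi\in H^{-1}(\p_+SM)$ with $(\varphi,I_mw)=(u,w)$ for all such $w$. This says that $I_m^*\varphi=u$.

\smallskip
(2)$\Rightarrow$(3): If $u=I_m^*\varphi$, take $f=I^*\varphi\in H^{-1}(SM)$. Then $L_mf=u$, and $Xf=0$ because $IXW=0$ for all $W\in C^\infty_c(SM^{int})$.

\smallskip
(3) or (5)$\Rightarrow$(1): Let $u\in C^\infty_{sol}(M;S^m)$ satisfy $I_mu=0$. Either hypothesis provides $f\in H^{-1}(SM)$ with $Xf=0$ and $L_mf=u$. We first modify $u$ by a potential tensor so that it vanishes to infinite order at $\p M$. This reproves the case of the regularity theorem of \cite{SSU} that we need.

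Extend $u$ by zero. By \eqref{convex}, a whole geodesic of $\tM$, or a half geodesic starting outside $M$, meets $M$ in a complete chord, in a single point, or not at all. Since $I_mu=0$, it follows that $(R+R^*)\ell_mu=0$ and that $R\ell_mu$ vanishes outside $SM$. By \eqref{column},
\[
A[u,0]=[0,Gp],\qquad p:=G^{-1}L_{m-1}R\ell_mu.
\]
The tensor $p$ vanishes outside $M$, and it lies in $H^1$ because $A$ has order $-1$. Hence $p\in H^1_0(M;S^{m-1})$. Put $v=u+dp$, which is supported in $M$. Lemma \ref{identities}(ii) gives $A[v,0]=0$ on $\tM$, so $v$ is smooth on $\tM$ by Proposition \ref{elliptic}. The function
\[
W=R\ell_mv=R\ell_mu-\ell_{m-1}p
\]
is therefore smooth on $S\tM$, and it vanishes outside $SM$. In particular $W\in H^2_0(SM)$, and $XW=-\ell_mv$. Since $u$ is solenoidal, $(u,dp)=0$, and we conclude that
\[
0=(Xf,W)=(f,\ell_mv)=(L_mf,v)=(u,u+dp)=\|u\|^2_{L^2}.
\]
Thus $u=0$, and $I_m$ is s-injective.
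\end{proof}

\end{document}
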